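\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\so}{\operatorname{so}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\bG}{\mathbf G}

\title{Sequential groups with $G_\delta$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

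\begin{abstract}
\noindent We show that consistently every sequential topological group
with $G_\delta$ points, whatever its cardinality, is either Fr\'echet or
has an open $k_\omega$ subgroup, and every separable such group is
metrizable or $k_\omega$. No group in our model has an intermediate
sequential order, and the continuum can be arbitrarily large. This
strengthens a theorem of Shibakov and extends the classification of
countable sequential groups by Hru\v s\'ak and Shibakov. A ZFC example
shows that the assumption on the points cannot be omitted, even for
separable groups.
\end{abstract}

\section{Introduction}
Convergent sequences cannot be arranged as freely in a topological group
as in a general space. Recall that a space is {\em sequential} if every
set that contains the limits of its convergent sequences is closed. Put
$[A]_0=A$, let $[A]_{\alpha+1}$ consist of the limits of sequences in
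$[A]_\alpha$, and take unions at limit stages. The {\em sequential order}
$\so(X)$ of a sequential space $X$ is the least $\alpha\leq\omega_1$ with
$[A]_\alpha=\overline A$ for all $A\subseteq X$, and $X$ is {\em
Fr\'echet} if $\so(X)\leq1$. The familiar sequential groups are of two
kinds. Some are metrizable. Others, such as the free group over a
convergent sequence, are $k_\omega$: there are countably many compact
subspaces such that a set is closed whenever its trace on each of them is
closed.

Two old problems ask how much else there is. Malykhin asked whether a
separable Fr\'echet group must be metrizable, and Nyikos \cite{nyikos}
asked whether a group can have sequential order strictly between $1$ and
$\omega_1$. Under CH there are counterexamples to metrizability, and
groups of all sequential orders \cite{shCH}. Hru\v s\'ak and
Ramos-Garc\'ia \cite{HRG} built a model in which separable Fr\'echet
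groups are metrizable. Shibakov \cite{sh} built one in which, in addition,
every sequential group is Fr\'echet or has sequential order $\omega_1$.
Answering the last question of \cite{sh}, Hru\v s\'ak and Shibakov
\cite{HS} then proved that their Invariant Ideal Axiom (IIA) is consistent
and makes every {\em countable} sequential group metrizable or $k_\omega$.

For uncountable groups, a classification of this kind is available in ZFC
under an additional countability assumption. Banakh and Zdomskyy \cite{BZ}
showed that a sequential group of countable $cs^*$-character is metrizable
or has an open $k_\omega$ subgroup. Without such an assumption there is no
evident reduction to the countable case, since subgroups do not inherit
sequentiality. Indeed, under $\diamondsuit$ there is a separable
non-Fr\'echet sequential group whose countable sequential subgroups are
all discrete \cite{shlarge}. It is also consistent that intermediate
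sequential orders occur among uncountable groups and not among countable
ones \cite{shcohen}. We consider the following question.

\begin{question}\label{mainq}
Is it consistent that every sequential group with $G_\delta$ points is
Fr\'echet or has an open $k_\omega$ subgroup?
\end{question}

Theorem~\ref{main} answers it affirmatively. In our model every separable
sequential group with $G_\delta$ points, in particular every sequential
group with a countable network, is metrizable or $k_\omega$. The
conclusion of the main theorem of \cite{sh} holds there for all groups,
and the continuum can be arbitrarily large. The classification is sharp in
two respects. In ZFC there is a separable non-Fr\'echet sequential group
with no open $k_\omega$ subgroup, and a Fr\'echet group with $G_\delta$
points need not be metrizable.

The forcing technique comes from \cite{BH} and \cite{HRG}, and the
dichotomy (D) below is modelled on IIA. The main change is that (D)
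applies to uncountable groups equipped with a separable metric, which need
not be related to the group topology. The generic real selects small open
sets of this metric instead of points of the group. We use (D) three
times: with a discrete metric, with a metric finer than the group
topology, and with a coarser one.

Applications of IIA beyond countable sequential groups are the subject of
\cite{HS2}, which we know only through its abstract. The auxiliary results
on sequential order and precompact sets in Section~\ref{thinsec} may
overlap with that paper, and we claim no priority for them. To our
knowledge the answer to Question~\ref{mainq} is new.

\section{Preliminaries}
For forcing we refer to \cite{kunen}, and for topological groups to
\cite{AT}. Groups are Hausdorff. A bar denotes closure in the ambient
group $G$, and ``almost all'' means all but finitely many.

A {\em null sequence} is a sequence of points different from $1$ that
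converges to $1$. A sequence {\em escapes} a set if almost all its terms
lie outside that set. A family of sets {\em captures} a subgroup $X$ if no
null sequence in $X$ escapes all members of the family. A {\em diagonal}
of a list $S_0,S_1,\dots$ of null sequences is a sequence whose $k$th term
is a term of $S_{n_k}$, where $n_0<n_1<\cdots$. The list is a {\em fan} if
no diagonal converges to $1$.

\begin{lemma}[\cite{nyikos}]\label{fan}
A sequential group is Fr\'echet if and only if it contains no fan.
\end{lemma}
\begin{proof}
Let $G$ be Fr\'echet and let $S_n=(s_{n,m})_m$ be null sequences. Put
$c_n=s_{0,n}$. Then $1$ is in the closure of
$\{c_ns_{n,m}\mid n,m\in\omega\}\setminus\{1\}$, so some sequence
$c_{n_k}s_{n_k,m_k}$ from this set converges to $1$. Since $c_n\neq1$, we
have $n_k\to\infty$. Hence $s_{n_k,m_k}\to1$, and the list is not a fan.

If $G$ is not Fr\'echet, there are a set $A$ with $1\notin[A]_1$, points
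$x_n\notin A$ with $x_n\to1$, and $a_{n,m}\in A$ with $a_{n,m}\to x_n$.
The sequences $(x_n^{-1}a_{n,m})_m$ form a fan.
\end{proof}

The next two facts are standard. They are the only consequences of the
$G_\delta$ assumption that we use.

\begin{lemma}\label{submet}
Let $G$ be a group with $G_\delta$ points. Every countably compact
subspace of $G$ is compact and metrizable. Every subspace $X$ with
$|X|\leq\mathfrak c$ carries a continuous separable metric.
\end{lemma}
\begin{proof}
There is a continuous metric $\rho$ on $G$ (see \cite{AT}, Section~3.3).
A continuous injection of a countably compact space into a metric space is
a closed map, which gives the first statement.

Let $\bigcup_n\cB_n$ be a base of $(X,\rho)$ with each $\cB_n$ disjoint,
and fix injections $\varphi_n:\cB_n\to2^\omega$. Consider the countably
many open sets $O=\bigcup\{B\in\cB_n\mid\varphi_n(B)(i)=\varepsilon\}$,
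where $n,i\in\omega$ and $\varepsilon\in2$. For $x\neq y$, one of them
contains $x$ and not $y$. So the functions $\rho(\cdot,X\setminus O)$, for
$O\neq X$, give a continuous injection of $X$ into $\mathbb R^\omega$.
\end{proof}

Ideals contain all finite sets, and $\cI^+$ is the family of sets not in
$\cI$. A set $J\subseteq\omega$ {\em hits} a family
$\cA\subseteq[\omega]^\omega$ if $J\cap A$ is infinite for every
$A\in\cA$. A family of subsets of $\omega$ is {\em $\omega$-hitting} if
every countable $\cA\subseteq[\omega]^\omega$ is hit by one of its
members. The following is a restatement of a definition from \cite{HS}.

\begin{defn}
An ideal $\cI$ is {\em tame} if, whenever $P_i\in\cI$ for $i\in\omega$ and
$\bigcup_iP_i\notin\cI$, there is a countable
$\cA\subseteq[\omega]^\omega$ such that $\bigcup_{i\in J}P_i\notin\cI$ for
every $J$ that hits $\cA$.
\end{defn}

Let $\cJ$ be a proper ideal on $\omega$. A condition in the forcing
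$\LL(\cJ)$ is a tree $T\subseteq\omega^{<\omega}$ with a stem $s_T$ such
that $\suc_T(s)=\{n\mid s^\frown n\in T\}$ has its complement in $\cJ$
whenever $s_T\subseteq s\in T$. The order is inclusion. We write $T_s$ for
the set of nodes of $T$ comparable with $s$, and $\ell\in\omega^\omega$
for the generic branch. This forcing is $\sigma$-centered and $\ell$ is a
dominating real.

\begin{proposition}[\cite{BH}]\label{pres}
After a finite support iteration of forcings $\LL(\cJ)$, in which each
$\cJ$ is forced to be tame, every $\omega$-hitting family of the ground
model is still $\omega$-hitting.
\end{proposition}

This combines two results of \cite{BH}, restated in \cite{HS}: for tame
$\cJ$ the forcing $\LL(\cJ)$ strongly preserves $\omega$-hitting, and
strong preservation passes to finite support iterations of ccc forcings.
We also need the sealing lemma of \cite{HRG}, and include a proof of the
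form we use.

\begin{lemma}[\cite{HRG}]\label{seal}
Let $\cW$ be a family of subsets of $\omega$. Suppose that for every
countable $\cH\subseteq\cJ^+$ there is $W\in\cW$ with $W\cap H\in\cJ^+$
for all $H\in\cH$. Then $\LL(\cJ)$ forces that
$\{\ell^{-1}(W)\mid W\in\cW\}$ is $\omega$-hitting.
\end{lemma}
\begin{proof}
Let $\dot a$ be a name for an infinite subset of $\omega$. Call a nonempty
node $t$ {\em bad} if some condition $S^t$ with stem $t$ forces
$|t|-1\notin\dot a$. Put $H_s=\{n\mid s^\frown n\text{ is not bad}\}$.

Every condition $T$ has a node $s\supseteq s_T$ with $H_s\in\cJ^+$.
Otherwise define $T'\leq T$ with stem $s_T$ recursively by
\[
\suc_{T'}(u)=(\suc_T(u)\setminus H_u)\cap
\bigcap\{\suc_{S^t}(u)\mid s_T\subsetneq t\subseteq u\}.
\]
Each $t\in T'$ properly extending $s_T$ is bad and satisfies
$T'_t\leq S^t$. So $T'$ forces that $\dot a$ is finite, a contradiction.

Given countably many names $\dot a$, choose $W\in\cW$ such that
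$W\cap H_s\in\cJ^+$ for all the resulting sets $H_s\in\cJ^+$. For one of
these names and a condition $T$, take $s$ as above and
$n\in W\cap H_s\cap\suc_T(s)$. Some extension of $T_{s^\frown n}$ forces
$|s|\in\dot a\cap\ell^{-1}(W)$. As stems can be made arbitrarily long,
$\dot a\cap\ell^{-1}(W)$ is forced to be infinite.
\end{proof}

\section{Convergence and tame ideals}
Sequentiality is linked to $\omega$-hitting families by the following
lemma. It is a version of the lemma on covers of scaffolds in \cite{sh}.

\begin{lemma}\label{hit}
Let $A_k$, $k\in\omega$, be subsets of a sequential space, and suppose
$y\in\overline{\bigcup_{k\geq n}A_k}$ for every $n$. Then there is a
countable $\cA\subseteq[\omega]^\omega$ such that
$y\in\overline{\bigcup_{k\in J}A_k}$ for every $J$ that hits $\cA$.
\end{lemma}
\begin{proof}
Let $Q$ be the set of all points for which such a family exists, and put
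$F_n=Q\cup\bigcup_{k\geq n}\overline{A_k}$. Suppose $y_m\in F_n$ and
$y_m\to z$. If infinitely many $y_m$ are in $Q$, the union of their
families shows that $z\in Q$. If infinitely many are in one
$\overline{A_k}$, then so is $z$. Otherwise we may assume
$y_m\in\overline{A_{k_m}}$ with $k_m$ strictly increasing, and the single
set $\{k_m\mid m\in\omega\}$ shows that $z\in Q$.

Thus each $F_n$ is closed and contains $y$. So either $y\in Q$, or
$\{k\mid y\in\overline{A_k}\}$ is infinite. In the second case this set
shows that $y\in Q$.
\end{proof}

We now state the dichotomy. Closure with respect to a metric $d$ is
written $\cl_d$.

\begin{defn}
A quadruple $(G,X,d,\cI)$ is {\em admissible} if $G$ is a sequential
group, $X$ is a subgroup of $G$, $d$ is a separable metric on the set $X$,
and $\cI$ is a tame ideal on $X$ such that $gP$, $\overline P\cap X$ and
$\cl_dP$ belong to $\cI$ whenever $P\in\cI$ and $g\in X$.
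\end{defn}

No continuity or invariance is required of $d$. Let (D) be the statement
that every admissible quadruple satisfies one of the following.
\begin{itemize}
\item[(D1)] Some countable subfamily of $\cI$ captures $X$.
\item[(D2)] There are $Q_j\in\cI^+$, $j\in\omega$, such that for every
neighborhood $U$ of $1$ in $G$ there is a $j$ with
$Q_j\setminus\cl_d(U\cap X)\in\cI$.
\end{itemize}

A counterexample to (D) can be described by an ideal on $\omega$. Given an
admissible quadruple, list a countable base of $(X,d)$ as $(B_n)_n$,
repeating each set infinitely often. For $x\in X$ choose an infinite
$e(x)\subseteq\omega$ such that $x\in B_n$ for $n\in e(x)$ and the
diameters of these $B_n$ tend to $0$. For $H\subseteq\omega$ put
\[
H^*=\{x\in X\mid e(x)\cap H\text{ is infinite}\},\qquad
\cJ=\{H\subseteq\omega\mid H^*\in\cI\}.
\]
Let $\cW$ consist of the sets $W_U=\{n\mid B_n\cap U=\emptyset\}$, where
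$U$ is a neighborhood of $1$ in $G$. Let $\cC$ be the set of null
sequences in $X$.

\begin{lemma}\label{transfer}
If both {\rm(D1)} and {\rm(D2)} fail, then the following hold.
\begin{itemize}
\item[\rm(i)] $\cJ$ is a tame proper ideal.
\item[\rm(ii)] $\cJ$ and $\cW$ satisfy the hypothesis of
Lemma~\ref{seal}.
\item[\rm(iii)] Let $Y_i\subseteq X$ be countable for $i\in\omega$, and
let $H_{i,g}\in\cJ$ for $g\in Y_i$. There is $(c_m)\in\cC$ such that, for
each $i$, either $(c_m)$ escapes $\cl_dY_i$, or for every $H\in\cJ$ there
is $g\in Y_i$ with $e(gc_m)\not\subseteq H\cup H_{i,g}$ for almost all
$m$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The operation $H\mapsto H^*$ preserves finite unions, sends finite
sets to $\emptyset$, and sends $\omega$ to $X$. Since (D1) fails,
$X\notin\cI$. So $\cJ$ is a proper ideal.

Let $H_i\in\cJ$ and $H=\bigcup_iH_i\notin\cJ$. We may assume that the
$H_i$ are disjoint. If $\bigcup_iH_i^*\notin\cI$, the tameness of $\cI$
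gives the required family, because
$\bigcup_{i\in J}H_i^*\subseteq(\bigcup_{i\in J}H_i)^*$. Otherwise
$H^*\setminus\bigcup_iH_i^*\notin\cI$. Let $Y$ be a countable $d$-dense
subset of this set. Then $Y\notin\cI$, as $\cI$ is closed under $\cl_d$.
For $x\in Y$ the set $A_x=\{i\mid e(x)\cap H_i\neq\emptyset\}$ is
infinite. If $J$ hits $\{A_x\mid x\in Y\}$, then
$Y\subseteq(\bigcup_{i\in J}H_i)^*$, so $\bigcup_{i\in J}H_i\notin\cJ$.

(ii) Let $H_j\in\cJ^+$ for $j\in\omega$. Since (D2) fails, there is a $U$
with $H_j^*\setminus\cl_d(U\cap X)\notin\cI$ for all $j$. If
$x\notin\cl_d(U\cap X)$, then almost all of $e(x)$ lies in $W_U$. Hence
$H_j^*\setminus\cl_d(U\cap X)\subseteq(H_j\cap W_U)^*$, and
$H_j\cap W_U\in\cJ^+$.

(iii) Since (D1) fails, some $(c_m)\in\cC$ escapes all the sets
$g^{-1}H_{i,g}^*$, as well as $\cl_dY_i$ for every $i$ with $Y_i\in\cI$.
Suppose $Y_i\notin\cI$ and $H\in\cJ$. Choose
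$g\in Y_i\setminus\overline{H^*}$. For almost all $m$ we have
$gc_m\notin H^*\cup H_{i,g}^*$, which means that
$e(gc_m)\cap(H\cup H_{i,g})$ is finite.
\end{proof}

\section{Thin sets in topological groups}\label{thinsec}
Throughout this section $G$ is a sequential group. We first note that
capturing null sequences gives control of all convergent sequences.

\begin{lemma}\label{capt}
Suppose $1\in P_0\subseteq P_1\subseteq\cdots$ are subsets of a subgroup
$X$ that capture $X$. If a sequence $(x_m)$ in $X$ converges in $G$, then
infinitely many of its terms lie in $gP_k$ for some $g\in X$ and
$k\in\omega$.
\end{lemma}
\begin{proof}
Otherwise choose $m(k)>k$ with $x_{m(k)}\notin x_kP_k$. Then
$(x_k^{-1}x_{m(k)})_k$ is a null sequence in $X$ that escapes every $P_j$.
\end{proof}

Let $D$ be a countable subgroup of $G$ that contains a null sequence. It
need not be sequential. The sets defined next take over the role that
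nowhere dense and scattered sets have in \cite{HS}.

\begin{defn}
A set $P\subseteq D$ is {\em thin} if there is a null sequence in $D$ that
escapes $g(\overline P\cap D)$ for every $g\in D$.
\end{defn}

Finite sets are thin. So are subsets, left translates, and closures in $D$
of thin sets.

\begin{lemma}\label{glue}
Let $N$ be closed in $D$ and let $P$ be thin. Suppose $(c'_k)$ is a null
sequence in $D$ such that, for each $x\in D\setminus P$, we have
$xc'_k\notin N$ for almost all $k$. Then $N$ is thin. Consequently, the
thin sets form an ideal.
\end{lemma}
\begin{proof}
Let $(c_m)$ witness that $P$ is thin, and let $D=\{g_j\mid j\in\omega\}$.
Choose $k(m)\geq m$ so that $c_mc'_{k(m)}\neq1$, and
$g_jc_mc'_{k(m)}\notin N$ for every $j\leq m$ with $g_jc_m\notin P$. The
null sequence $(c_mc'_{k(m)})_m$ escapes each $g_j^{-1}N$.

If $P$ and $P'$ are thin and closed in $D$, apply this to $N=P\cup P'$,
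with $(c'_k)$ a witness for $P'$.
\end{proof}

The first application of (D) uses the discrete metric.

\begin{lemma}\label{AB}
Assume {\rm(D)}. One of the following holds.
\begin{itemize}
\item[\rm(A)] Countably many thin sets capture $D$.
\item[\rm(B)] There are sets $R_j\subseteq D$, $j\in\omega$, each
containing $1$ and almost all terms of every null sequence in $D$, such
that every neighborhood of $1$ contains some $R_j$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose (A) fails. For $N$ closed in $D$, let $N^\circ$ be the set of
points of $N$ that have no thin relative neighborhood in $N$. This set is
closed in $D$.

We claim that if $N^\circ$ is thin, then so is $N$. For
$x\in N\setminus N^\circ$ choose an open $O_x\ni x$ with $O_x\cap N$ thin.
Since (A) fails, some null sequence $(c'_k)$ in $D$ escapes all the sets
$x^{-1}(O_x\cap N)$. For every $x\in D\setminus N^\circ$ we then have
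$xc'_k\notin N$ for almost all $k$. The claim follows from
Lemma~\ref{glue}.

Next we show that the ideal of thin sets is tame. Let $P_i$ be thin sets
whose union is not thin, and let $N$ be the closure of this union in $D$.
By the claim, $N^\circ$ is not thin. Each $x\in N^\circ$ belongs to
$\overline{\bigcup_{i\geq n}P_i}$ for all $n$, since otherwise a relative
neighborhood of $x$ in $N$ would lie in the thin set
$D\cap\overline{\bigcup_{i<n}P_i}$. Lemma~\ref{hit} gives a countable
family $\cA_x$ for each such $x$. If $J$ hits
$\bigcup_{x\in N^\circ}\cA_x$, then the closure of $\bigcup_{i\in J}P_i$
contains $N^\circ$, so this union is not thin.

Apply (D) to $D$, the discrete metric and the ideal of thin sets. As (D1)
fails, we obtain sets $Q_j$ as in (D2). Put
$K_j=(\overline{Q_j}\cap D)^\circ$ and $R_j=K_j^{-1}K_j$. The set $K_j$ is
closed in $D$ and is not thin. So for each null sequence $(c_m)$ in $D$
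there is $g\in D$ with $gc_m\in K_j$ for infinitely many $m$. Then
$g\in K_j$, and $c_m\in R_j$ for these $m$. The same applies to every
subsequence, so $c_m\in R_j$ for almost all $m$. Clearly $1\in R_j$.

Given a neighborhood $O$ of $1$, choose a neighborhood $U$ with
$\overline U^{-1}\overline U\subseteq O$, and $j$ with $Q_j\setminus U$
thin. The set $(\overline{Q_j}\cap D)\setminus\overline U$ is relatively
open in $\overline{Q_j}\cap D$. It is thin, being contained in the closure
of $Q_j\setminus U$. Hence $K_j\subseteq\overline U$ and $R_j\subseteq O$.
\end{proof}

Suppose (A) holds. Let $P_k$ be increasing thin sets that contain $1$ and
capture $D=\{g_i\mid i\in\omega\}$, where $g_0=1$. Put
$N_j=\bigcup_{i\leq j}g_iP_j$. These sets are thin and increasing, and
contain $1$. By Lemma~\ref{capt},
\begin{equation}\label{esc}
\begin{gathered}
\text{if $x_i\in D\setminus N_{j_i}$ and $j_i\to\infty$, then}\\
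\text{no subsequence of $(x_i)$ converges in $G$.}
\end{gathered}
\end{equation}
In particular, null sequences $S_j$ chosen in $D\setminus N_j$ form a fan.
On the other hand, if (B) holds then $D$ contains no fan: given null
sequences $S_n$, terms $s_n$ of $S_n$ chosen in $R_0\cap\dots\cap R_n$
converge to $1$. Together with Lemma~\ref{fan} this gives the following.

\begin{corollary}\label{cases}
Assume {\rm(D)}. If $G$ is Fr\'echet, its separable subspaces are
metrizable. If $G$ is not Fr\'echet, every countable subset of $G$ lies in
a countable subgroup that satisfies {\rm(A)}.
\end{corollary}
\begin{proof}
Let $G$ be Fr\'echet and not discrete. Any countable set lies in a
countable subgroup $D$ containing a null sequence. There is no fan, so (B)
holds. Since $D$ is Fr\'echet, each $R_j$ is a neighborhood of $1$ in $D$.
Thus $D$ is first countable. So is $\overline D$, which is then metrizable
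by the Birkhoff--Kakutani theorem.

If $G$ is not Fr\'echet, take a countable subgroup containing the given
set and a fan. It fails (B).
\end{proof}

The sequential order can be computed directly from \eqref{esc}.

\begin{lemma}\label{order}
Assume {\rm(D)}. If $G$ is not Fr\'echet, then $\so(G)=\omega_1$.
\end{lemma}
\begin{proof}
Fix $D$ satisfying (A), with sets $N_j$ as above. We prove the following
by induction on $\alpha<\omega_1$. For every thin $N$ and every open
$U\ni1$ there is a set $A$ such that
\[
\overline A\subseteq D\cap U,\qquad\overline A\cap N\subseteq\{1\},\qquad
1\in\overline A\setminus[A]_\alpha.
\]
Take a null sequence $(c_n)$ in $(D\cap U)\setminus\overline N$. For
$\alpha=0$ its range will do.

For $\alpha>0$ choose $\alpha_n<\alpha$ so that each $\gamma<\alpha$ is at
most $\alpha_n$ for almost all $n$. Choose open $U_n\ni1$ with
$c_nU_n\subseteq U\setminus(N\cup\{1\})$. Let $A_n$ be given by the
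inductive hypothesis for $\alpha_n$, $c_n^{-1}N_n$ and $U_n$, and put
$A=\bigcup_nc_nA_n$.

We have $c_n\overline{A_n}\cap N_n\subseteq\{c_n\}$. So by \eqref{esc}, if
$n_i$ is strictly increasing and points $x_i\in c_{n_i}\overline{A_{n_i}}$
converge, then $x_i=c_{n_i}$ for almost all $i$. It follows that
$\overline A=\{1\}\cup\bigcup_nc_n\overline{A_n}$.

It also follows, by induction on $\beta\leq\alpha$, that
$[A]_\beta\subseteq\bigcup_nc_n[A_n]_\beta$. Indeed, for $\gamma<\alpha$
we have $c_n\notin c_n[A_n]_\gamma$ for almost all $n$. Thus a convergent
sequence in $\bigcup_nc_n[A_n]_\gamma$ has a subsequence in a single
$c_n[A_n]_\gamma$, which gives the successor step. Since
$1\notin c_n\overline{A_n}$ for all $n$, we get $1\notin[A]_\alpha$.
\end{proof}

The idea of multiplying closed discrete sets by convergent sequences,
used in the next proof, is taken from \cite{BZ} and \cite{HS}.

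\begin{lemma}\label{novd}
Assume {\rm(D)} and let $G$ be non-Fr\'echet. If $E_j$, $j\in\omega$, are
countably infinite closed discrete subsets of $G$, then some neighborhood
of $1$ has finite intersection with each $E_j$.
\end{lemma}
\begin{proof}
Take $D\supseteq\bigcup_jE_j$ satisfying (A). Enumerate $E_j$ injectively
as $(x_{j,m})_m$, and let $(c_{j,k})_k$ witness that $N_j$ is thin. Choose
$k(j,m)\geq m$ with $z_{j,m}=x_{j,m}c_{j,k(j,m)}\notin N_j$. Let $Z$ be
the set of all $z_{j,m}$.

For fixed $j$ the sequence $(z_{j,m})_m$ has no convergent subsequence,
because $(x_{j,m})_m$ has none. By \eqref{esc}, no sequence $z_{j_i,m_i}$
with $j_i\to\infty$ converges. Thus $Z$ is closed, and $1\notin Z$. Choose
a neighborhood $U$ of $1$ with $UU\cap Z=\emptyset$. If $U\cap E_j$ were
infinite, then $U$ would contain both $x_{j,m}$ and $c_{j,k(j,m)}$ for
some $m$, which is impossible.
\end{proof}

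Call $P\subseteq G$ {\em bounded} if every sequence in $P$ has a
subsequence that converges in $G$. As $G$ is sequential, this means that
$P$ contains no infinite closed discrete subset of $G$. Finite unions and
products of bounded sets are bounded. Call $P$ {\em precompact} if it is
covered by finitely many left translates of each neighborhood of $1$.

\begin{lemma}\label{bdd}
Assume {\rm(D)} and let $G$ be non-Fr\'echet. A subset of $G$ is bounded
if and only if it is precompact. The closure of a bounded set is
sequentially compact, and no neighborhood of $1$ is bounded. The bounded
subsets of any subgroup form a tame ideal.
\end{lemma}
\begin{proof}
If $P$ is not precompact, there are a neighborhood $U$ of $1$ and
$x_m\in P$ with $x_j^{-1}x_m\notin U$ for $j<m$. So $P$ is not bounded.

Conversely, suppose a precompact set contains a closed discrete set of
distinct points $x_m$. Apply Lemma~\ref{novd} to
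$E_j=\{x_j^{-1}x_m\mid m\in\omega\}$ to get a neighborhood $U$. Take a
neighborhood $O$ of $1$ with $O^{-1}O\subseteq U$. One left translate of
$O$ contains infinitely many $x_m$. If $x_j$ is one of them, then
$E_j\cap U$ is infinite, a contradiction.

Closures of precompact sets are precompact, hence bounded, hence
sequentially compact. If $D$ satisfies (A), every neighborhood of $1$
contains points $x_j\in D\setminus N_j$ for all $j$, and so is unbounded
by \eqref{esc}.

Finally, let $P_i$ be bounded and let $E\subseteq\bigcup_iP_i$ be infinite
and closed discrete. Each $E\cap P_i$ is finite, so the set $A$ of numbers
$\min\{i\mid x\in P_i\}$, $x\in E$, is infinite. If $J\cap A$ is infinite,
then $\bigcup_{i\in J}P_i$ is unbounded.
\end{proof}

The second application of (D) uses a metric finer than the group topology.

\begin{lemma}\label{sigma}
Assume {\rm(D)} and let $G$ be non-Fr\'echet. Let $X$ be a subgroup that
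is a countable union of compact metrizable subspaces. Then there are
countably many closed bounded subsets of $G$ such that every bounded
subset of $X$ lies in one of them.
\end{lemma}
\begin{proof}
Write $X=\bigcup_nF_n$ with $F_n$ compact and metrizable. Let $d$ metrize
the topological sum of the sets $F_n\setminus\bigcup_{i<n}F_i$. Then $d$
is separable, and $\cl_dP\subseteq\overline P$ for all $P\subseteq X$. Let
$\cI$ be the ideal of bounded subsets of $X$. By Lemma~\ref{bdd},
$(G,X,d,\cI)$ is admissible.

Given unbounded sets $Q_j\subseteq X$, choose countably infinite closed
discrete sets $E_j\subseteq Q_j$. By Lemma~\ref{novd} there is a closed
neighborhood $U$ of $1$ that meets each $E_j$ in a finite set. Then
$Q_j\setminus\cl_d(U\cap X)$ contains almost all of $E_j$ and is
unbounded. So (D2) fails, and $X$ is captured by increasing bounded sets
$P_k\ni1$.

Put $L_k=\overline{(F_0\cup\dots\cup F_k)P_k}$. These sets are bounded and
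increasing. By Lemma~\ref{capt}, no sequence in $X$ that converges in $G$
escapes all of them. If a bounded $P\subseteq X$ were contained in no
$L_k$, a convergent subsequence of points $x_k\in P\setminus L_k$ would do
so.
\end{proof}

The last application uses a metric coarser than the group topology. Recall
that $\mathfrak b>\omega_1$ means that any $\omega_1$ functions in
$\omega^\omega$ are eventually dominated by a single function.

\begin{proposition}\label{kom}
Assume {\rm(D)} and $\mathfrak b>\omega_1$. If $G$ is not Fr\'echet and
its points are $G_\delta$, then $G$ has an open $k_\omega$ subgroup.
\end{proposition}
\begin{proof}
By Lemmas~\ref{submet} and~\ref{bdd}, bounded sets have compact metrizable
closures. We first show that countably many compact sets capture $G$.

Suppose not. Build an increasing chain of $\sigma$-compact subgroups
$X_\alpha$, $\alpha<\omega_1$, starting from $\{1\}$ and taking unions at
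limit stages. Given $X_\alpha$, Lemma~\ref{sigma} provides a countable
family $\cK_\alpha$ of nonempty compact sets such that each bounded subset
of $X_\alpha$ lies in a member of $\cK_\alpha$. Choose a null sequence
$C_\alpha$ that escapes every member of
$\bigcup_{\beta\leq\alpha}\cK_\beta$. Let $X_{\alpha+1}$ be generated by
$X_\alpha$, $\bigcup\cK_\alpha$ and the terms of $C_\alpha$.

Put $X=\bigcup_\alpha X_\alpha$ and $\cK=\bigcup_\alpha\cK_\alpha$. A
sequence in $X$ that converges in $G$ is a bounded subset of some
$X_\alpha$, so its limit is in $X_{\alpha+1}$. Thus $X$ is closed, and
hence sequential. A compact subset of $X$ has a countable dense subset,
which lies in some $X_\alpha$. Therefore every bounded subset of $X$ is
contained in a member of $\cK$. Note that $|\cK|\leq\omega_1$ and
$|X|\leq\mathfrak c$.

By Lemma~\ref{submet} there is a continuous separable metric $d$ on $X$.
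Let $\cI$ be the ideal of bounded subsets of $X$. Compact sets are
$d$-closed, so $(X,X,d,\cI)$ is admissible. The sequences $C_\alpha$ show
that (D1) fails. We show that (D2) fails too.

Let $Q_j\in\cI^+$, and choose countably infinite closed discrete sets
$E_j\subseteq Q_j\setminus\{1\}$. Each $K\in\cK$ meets each $E_j$ in a
finite set. Since $\mathfrak b>\omega_1$, we can delete finitely many
points from each $E_j$ so that every $K\in\cK$ meets $E=\bigcup_jE_j$ in a
finite set. Enumerate $E$ injectively as $(z_n)$. For each $K\in\cK$ we
have $d(z_n,K)>0$ for almost all $n$. Using $\mathfrak b>\omega_1$ again,
choose $r_n$ with $0<r_n<d(z_n,1)$ such that, for every $K\in\cK$, we have
$r_n<d(z_n,K)$ for almost all $n$.

The balls $\{x\in X\mid d(x,z_n)\leq r_n\}$ are closed in $X$, and each
compact subset of $X$ meets only finitely many of them. So their union is
sequentially closed, hence closed. Its complement $U$ is a neighborhood of
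$1$ in $X$, and $E\cap\cl_dU=\emptyset$. Thus $Q_j\setminus\cl_dU$ is
unbounded for every $j$. This contradicts (D).

We conclude that $G$ is captured by increasing symmetric compact sets
$K_n\ni1$. Put $L_n=(K_n)^n$ for $n\geq1$, and $H=\bigcup_nL_n$. Then $H$
is a subgroup. If $x_m\to x\in H$ and $x_m\neq x$, then infinitely many
$x_m$ lie in some $xK_k$, and hence in some $L_n$. It follows that
$G\setminus H$ is sequentially closed, so $H$ is open and closed. It also
follows that a subset of $H$ whose trace on each $L_n$ is closed is
sequentially closed. So $H$ is $k_\omega$.
\end{proof}

\section{Main theorem}
It remains to force (D). The next lemma adapts the algebraic argument of
\cite{HRG}. There the relevant property is preserved along the iteration
by induction. Our group is uncountable, so it acquires new subsets even at
stages of uncountable cofinality, and we treat the whole iteration at
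once.

\begin{lemma}\label{accum}
Let $X$ be an abstract group with a separable metric $d$, let
$e:X\to[\omega]^\omega$, let $\cC$ be a family of sequences in $X$, and
let $\cJ$ be a proper ideal on $\omega$. Suppose these satisfy {\rm(iii)}
of Lemma~\ref{transfer}. Let $\PP$ be a finite support iteration of
forcings of the form $\LL(\cdot)$, whose first iterand is $\LL(\cJ)$ with
generic real $\ell$. Then $\PP$ forces the following: if $O\subseteq X$
contains almost all terms of each member of $\cC$, there are arbitrarily
large $k$ such that $\ell(k)\in e(gh)$ for some $g,h\in O$.
\end{lemma}
\begin{proof}
Call a condition $q$ {\em decided} if $0\in\operatorname{dom}q$ and there
is a function $\sigma_q:\operatorname{dom}q\to\omega^{<\omega}$ such that
$q\restriction\beta$ forces $q(\beta)$ to have stem $\sigma_q(\beta)$ for
each $\beta\in\operatorname{dom}q$. Decided conditions are dense, by
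induction on the length of the iteration. Suppose $q,q'$ are decided and
$\sigma_q\cup\sigma_{q'}$ is a function. For every $T\leq q(0),q'(0)$
there is then a common extension $r$ of $q$ and $q'$ with $r(0)=T$: at the
other common coordinates, intersect the two trees.

Suppose $p$ forces that $\dot O\subseteq X$ contains almost all terms of
each member of $\cC$, and that $\ell(k)\notin e(gh)$ whenever
$g,h\in\dot O$ and $k\geq k_0$. We may assume that the stem of $p(0)$ has
length at least $k_0$. For $C=(c_m)\in\cC$ choose a decided $p_C\leq p$
and $m_C\in\omega$ such that $p_C$ forces $c_m\in\dot O$ for all
$m\geq m_C$. Let $\widehat C=\{c_m\mid m\geq m_C\}$.

Since $|\cC|\leq\mathfrak c$, the union $\Gamma$ of the domains of the
$p_C$ has size at most $\mathfrak c$. By the
Hewitt--Marczewski--Pondiczery theorem the product
$(\omega^{<\omega})^\Gamma$ of countable discrete spaces has a dense
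subset $\{\varphi_i\mid i\in\omega\}$. Put
\[
\cC_i=\{C\in\cC\mid\sigma_{p_C}\subseteq\varphi_i\},\qquad
s_i=\varphi_i(0),\qquad Z_i=\bigcup\{\widehat C\mid C\in\cC_i\}.
\]
Then $\cC=\bigcup_i\cC_i$. Let $Y_i$ be a countable $d$-dense subset of
$Z_i$. For $g\in Y_i$ choose $C(i,g)\in\cC_i$ with
$g\in\widehat{C(i,g)}$, and put
\[
H_{i,g}=\omega\setminus\suc_{p_{C(i,g)}(0)}(s_i)\in\cJ.
\]

Let $C=(c_m)$ be given by (iii), and fix $i$ with $C\in\cC_i$. Since
$\widehat C\subseteq\cl_dY_i$, the second alternative of (iii) holds for
this $i$. Apply it to $H=\omega\setminus\suc_{p_C(0)}(s_i)$. We obtain
$g\in Y_i$, $m\geq m_C$ and $n\in e(gc_m)$ such that $s_i^\frown n$
belongs to both $p_C(0)$ and $p_{C(i,g)}(0)$. So $p_C$ and $p_{C(i,g)}$
have a common extension whose first coordinate has stem $s_i^\frown n$. It
forces $g,c_m\in\dot O$ and $\ell(|s_i|)=n\in e(gc_m)$. As
$|s_i|\geq k_0$, this is a contradiction.
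\end{proof}

For a regular $\kappa>\omega_1$ let
$E_\kappa=\{\alpha<\kappa\mid\operatorname{cf}\alpha=\omega_1\}$. In $L$
the hypotheses of the theorem hold for the successor of every uncountable
regular cardinal.

\begin{theorem}\label{main}
Let $\kappa>\omega_1$ be regular, let $\lambda^\omega<\kappa$ for all
$\lambda<\kappa$, and assume $\diamondsuit(E_\kappa)$. There is a ccc
forcing extension in which $\mathfrak b=\mathfrak c=\kappa$ and every
sequential group $G$ satisfies exactly one of the following.
\begin{itemize}
\item[\rm(a)] $G$ is Fr\'echet, and all its separable subspaces are
metrizable.
\item[\rm(b)] $\so(G)=\omega_1$, the closed precompact subsets of $G$ are
sequentially compact, and $G$ is not locally precompact.
\end{itemize}
Moreover, in case {\rm(b)}, if the points of $G$ are $G_\delta$ then $G$
has an open $k_\omega$ subgroup.
\end{theorem}
\begin{proof}
By Corollary~\ref{cases}, Lemmas~\ref{order} and~\ref{bdd}, and
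Proposition~\ref{kom}, it suffices to force (D) together with
$\mathfrak b=\mathfrak c=\kappa$.

The hypotheses give $|H(\kappa)|=\kappa$. Write $H(\kappa)$ as a
continuous increasing union of sets $M_\alpha$, $\alpha<\kappa$, of size
less than $\kappa$. Fix sets $\Delta_\alpha\subseteq M_\alpha$,
$\alpha\in E_\kappa$, such that for every $\Delta\subseteq H(\kappa)$ we
have $\Delta\cap M_\alpha=\Delta_\alpha$ for stationarily many
$\alpha\in E_\kappa$.

Define a finite support iteration $(\PP_\alpha)_{\alpha\leq\kappa}$ that
uses $\LL(\cJ_\alpha)$ at stage $\alpha$. If $\alpha\in E_\kappa$ and
$\Delta_\alpha$ is a $\PP_\alpha$-name whose value is a tame proper ideal
on $\omega$, let $\cJ_\alpha$ be that value. Otherwise let $\cJ_\alpha$ be
the ideal of finite sets, which is tame. We use nice names for the
coordinates of conditions, so that $|\PP_\alpha|<\kappa$ for
$\alpha<\kappa$ and $\PP_\kappa\subseteq H(\kappa)$. Let $\bG$ be
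$\PP_\kappa$-generic and put $\bG_\alpha=\bG\cap\PP_\alpha$. The forcing
is ccc, has size $\kappa$, and adds dominating reals cofinally often. So
$\mathfrak b=\mathfrak c=\kappa$ in $V[\bG]$.

Suppose that in $V[\bG]$ an admissible quadruple $(G,X,d,\cI)$ fails both
(D1) and (D2). Since $|X|\leq\mathfrak c$, we may assume that the points
of $X$ are reals. Define $B_n$, $e$, $\cJ$, $\cW$ and $\cC$ as in
Section~3, and consider the structure
\[
\mathfrak A=(H(\omega_1),\in,X,\cdot,d,e,\cJ,\cW,\cC).
\]
Statements (i)--(iii) of Lemma~\ref{transfer} are first order properties
of $\mathfrak A$. So is the statement that $X$ is a group and $d$ is a
separable metric on it.

Fix names for the predicates of $\mathfrak A$ and for Skolem functions.
Elements of $H(\omega_1)$ are coded by reals, and for $\beta<\kappa$ there
are fewer than $\kappa$ nice $\PP_\beta$-names for reals. Close off under
names for the values of the Skolem functions, and under maximal antichains
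deciding the predicates. If $\alpha\in E_\kappa$, every nice
$\PP_\alpha$-name for a real is a $\PP_\beta$-name for some
$\beta<\alpha$. We therefore get a club in $V$ such that the following
hold for every $\alpha\in E_\kappa$ in it.
\begin{itemize}
\item[(1)] The restriction $\mathfrak A_\alpha$ of $\mathfrak A$ to
$H(\omega_1)^{V[\bG_\alpha]}$ belongs to $V[\bG_\alpha]$ and is an
elementary substructure of $\mathfrak A$.
\item[(2)] $\Delta\cap M_\alpha$ is a $\PP_\alpha$-name whose value is
$\cJ\cap V[\bG_\alpha]$. Here $\Delta$ is the set of pairs $(\dot x,p)$
such that $\dot x$ is a nice name for a subset of $\omega$ and
$p\Vdash\dot x\in\dot{\cJ}$.
\end{itemize}
Choose such an $\alpha$ with $\Delta\cap M_\alpha=\Delta_\alpha$. By (1),
the predicates of $\mathfrak A_\alpha$ satisfy (i)--(iii) in
$V[\bG_\alpha]$. In particular $\cJ_\alpha=\cJ\cap V[\bG_\alpha]$. Let
$\ell$ be the real added at stage $\alpha$.

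We claim that in $V[\bG]$,
\begin{equation}\label{near}
1\in\overline{\bigcup_{k\geq n}B_{\ell(k)}}\quad\text{for every }n.
\end{equation}
Let $U$ be a neighborhood of $1$ in $G$, and choose a neighborhood $O$
with $OO\subseteq U$. The set $O\cap X\cap V[\bG_\alpha]$ contains almost
all terms of each member of $\cC\cap V[\bG_\alpha]$. Apply
Lemma~\ref{accum} in $V[\bG_\alpha]$ to $\mathfrak A_\alpha$ and the
iteration over $[\alpha,\kappa)$. It yields $k\geq n$ and
$g,h\in O\cap X$ with $\ell(k)\in e(gh)$. Then $gh\in U\cap B_{\ell(k)}$,
which proves \eqref{near}.

By \eqref{near} and Lemma~\ref{hit}, there is a countable
$\cA\subseteq[\omega]^\omega$ in $V[\bG]$ such that
$1\in\overline{\bigcup_{k\in J}B_{\ell(k)}}$ whenever $J$ hits $\cA$. By
(ii) and Lemma~\ref{seal}, the family
$\{\ell^{-1}(W)\mid W\in\cW\cap V[\bG_\alpha]\}$ is $\omega$-hitting in
$V[\bG_{\alpha+1}]$. By Proposition~\ref{pres} it is still
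$\omega$-hitting in $V[\bG]$. So there is a neighborhood $U$ of $1$ such
that $J=\ell^{-1}(W_U)$ hits $\cA$. But $B_{\ell(k)}\cap U=\emptyset$ for
all $k\in J$, a contradiction.
\end{proof}

\begin{corollary}\label{sep}
It is consistent, with the continuum arbitrarily large, that every
separable sequential group with $G_\delta$ points is metrizable or
$k_\omega$. This includes every sequential group with a countable network.
\end{corollary}
\begin{proof}
An open subgroup of a separable group has countably many cosets, and a
countable topological sum of $k_\omega$ spaces is $k_\omega$. A regular
space with a countable network is separable and has $G_\delta$ points.
\end{proof}

\section{Remarks and open questions}
Alternatives (a) and (b) of Theorem~\ref{main} contain the main theorem of
\cite{sh}, and Corollary~\ref{sep} contains the consistency of the
classification in \cite{HS}. Some assumption beyond ZFC is needed, because
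of the CH examples mentioned in the introduction.

For nonseparable groups, ``Fr\'echet'' cannot be improved to
``metrizable'' in Question~\ref{mainq}. The following simple example shows
this.

\begin{example}
There is a nonmetrizable Fr\'echet group with $G_\delta$ points.
\end{example}
\begin{proof}
Take the Boolean group $[\omega_1\times\omega]^{<\omega}$ with a base at
$0$ consisting of the subgroups
\[
V_{F,n}=\{x\mid x\cap((F\times\omega)\cup(\omega_1\times n))=\emptyset\},
\qquad F\in[\omega_1]^{<\omega},\ n\in\omega.
\]
We have $\bigcap_nV_{\emptyset,n}=\{0\}$. The group is not first
countable, since $V_{F,n}\subseteq V_{\{\alpha\},0}$ only if
$\alpha\in F$. If $0\in\overline A$, choose $a_n\in A\cap V_{F_n,n}$,
where $F_n$ is the set of first coordinates occurring in
$a_0,\dots,a_{n-1}$. Then $a_n\to0$.
\end{proof}

A space is $c_\omega$ if its topology is determined by countably many
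countably compact subspaces. It is remarked in \cite{HS} that the existing
ZFC examples of non-Fr\'echet sequential groups have this form. One might
thus hope to remove the $G_\delta$ assumption from Corollary~\ref{sep} by
replacing $k_\omega$ with $c_\omega$. This is not possible.

\begin{example}\label{ex}
In ZFC there is a separable non-Fr\'echet sequential group that has no
open $c_\omega$ subgroup.
\end{example}
\begin{proof}
Let $\Psi=\omega\cup\{a_\alpha\mid\alpha<\omega_1\}$ be the Mr\'owka space
of an almost disjoint family of size $\omega_1$. Its one-point
compactification is separable and sequential. Let $G$ be the Boolean group
$[\omega\times\Psi]^{<\omega}$, and identify each pair with its singleton.
For $n\in\omega$ and compact open $O\subseteq\Psi$ put
$\chi_{n,O}(x)=|x\cap(\{n\}\times O)|\bmod2$. These homomorphisms separate
points and generate a group topology $w$. A {\em basic subgroup} is a
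finite intersection of their kernels.

In $w$, the column $K_n=(\{n\}\times\Psi)\cup\{0\}$ is a copy of the
one-point compactification of $\Psi$. The row
$R_\alpha=\{(n,a_\alpha)\mid n\in\omega\}\cup\{0\}$ is a convergent
sequence with its limit. Let $\cL$ be the family of finite sums of columns
and rows, with repetitions allowed. Each member of $\cL$ is a continuous
image of a finite product of compact sequential spaces, and so is compact
and sequential. Declare $F\subseteq G$ to be $\tau$-closed if $F\cap L$ is
$w$-closed for every $L\in\cL$. The topology $\tau$ is Hausdorff,
sequential and translation invariant. The sums of columns cover $G$, so
$[\omega\times\omega]^{<\omega}$ is $\tau$-dense.

To see that $\tau$ is a group topology, let $W\ni0$ be $\tau$-open. Take a
countable elementary submodel $M$ of a large $H(\theta)$ containing $W$
and the objects above, and put $\delta=M\cap\omega_1$. Let
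$L_0\subseteq L_1\subseteq\cdots$ be cofinal in $\cL\cap M$. These sets
cover $G$. Choose basic subgroups $V_i\in M$ so that
\[
S_i=\sum_{j\leq i}\bigl((V_j\cap L_j)+(V_j\cap L_j)\bigr)\subseteq W.
\]
This can be done recursively, starting from $S_{-1}=\{0\}$. Indeed, take
$L\in\cL$ containing $S_{i-1}+L_i+L_i$. The compact sets $S_{i-1}$ and
$L\setminus W$ are disjoint, so $S_{i-1}+V_i$ misses $L\setminus W$ for
some basic subgroup $V_i$. Then $S_i\subseteq W$, and by elementarity such
a $V_i$ exists in $M$. Put $U=\bigcup_i\sum_{j\leq i}(V_j\cap L_j)$. Then
$U+U\subseteq W$.

We check that $U$ is $\tau$-open. Let $N$ be the subgroup generated by the
rows $R_\alpha$ with $\alpha\geq\delta$. A compact subset of $\Psi$ that
belongs to $M$ contains only finitely many $a_\alpha$, all with
$\alpha<\delta$. So $N\subseteq V_i$ for every $i$. Let $L\in\cL$ and
$u\in\sum_{j\leq i}(V_j\cap L_j)$. Choose $k>i$ with
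$u+L\subseteq L_k+N$. If $x\in L\cap(u+V_k)$, then $x=u+l+y$ with
$l\in L_k$ and $y\in N$, and necessarily $l\in V_k$. Also
$y\in V_m\cap L_m$ for some $m>k$. Hence $x\in U$. Thus $U\cap L$ is
relatively open in $L$, as required.

If the $n_k$ are distinct and the $\alpha_k$ are distinct, then
$\{(n_k,a_{\alpha_k})\mid k\in\omega\}$ meets each member of $\cL$ in a
finite set, and so is closed discrete. This has two consequences. First,
the sequences $((n,a_k))_{n\geq k}$, $k\in\omega$, form a fan, so $G$ is
not Fr\'echet. Second, a countably compact set has infinite intersection
with only finitely many rows. Now an open subgroup contains almost all of
each row. If countably many countably compact subspaces determined its
topology, each of the $\omega_1$ rows would meet one of them in an
infinite set. This is impossible.
\end{proof}

In the model of Theorem~\ref{main}, every quotient group of a separable
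sequential group is metrizable or $k_\omega$ as soon as its points are
$G_\delta$. We do not know whether these quotients detect the failure of
the Fr\'echet property. Under $\diamondsuit$ they need not
\cite{shlarge}.

\begin{question}
Is it consistent that every separable non-Fr\'echet sequential group has a
nonmetrizable $k_\omega$ quotient with $G_\delta$ points?
\end{question}

Lemma~\ref{sigma} and Proposition~\ref{kom} apply (D) to uncountable
groups, whereas IIA concerns ideals on countable ones. This leaves the
following open.

\begin{question}
Does IIA imply that every non-Fr\'echet sequential group with $G_\delta$
points has an open $k_\omega$ subgroup?
\end{question}

\end{document}
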